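# Roth's exponent for values of quotients of power sums, with a bound for the exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha,\beta$ be power sums over $\mathbf Q$. We prove that $|\alpha(n)/\beta(n)-p/q|\ge q^{-2}\exp(-\epsilon n)$ for all fractions $p/q$ other than the values of finitely many computable quotients of power sums, unless $n$ lies in one of at most $\epsilon^{-A}$ intervals $[x,2x]$. This answers a question of Corvaja and Zannier. It also gives an explicit lower bound for the length of the continued fraction for $\alpha(n)/\beta(n)$, outside a set of logarithmic density zero. The proof rests on a version of the Subspace Theorem in which the number of exceptional intervals is polynomial in the dimension.

**Introduction.** A large partial quotient signals an unusually good rational approximation. For numbers moving in a family, one expects such approximations only when they are already visible in the formula defining the family. The basic example is $(a/b)^n$, with coprime $a>b>1$. Here Ridout's theorem [R] shows that every partial quotient after the initial one is $\exp(o(n))$, and hence that the length of the continued fraction tends to infinity, a result of Pourchet.

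Corvaja and Zannier [CZ3] studied the ring $\mathcal E$ of power sums
$$\alpha(n)=c_1a_1^n+\dots+c_ha_h^n,$$
with nonzero rational coefficients $c_i$ and distinct positive integer roots $a_i$. Write $\ell(\alpha)$ for the largest root, with $\ell(0)=0$. Assuming that
$$\ell(\alpha-\zeta\beta)\ge\ell(\beta)\quad\text{for all }\zeta\in\mathcal E,\tag{1}$$
they found $k$ and $Q>1$ such that, for each $\epsilon>0$ and all large $n$,
$$\left|\frac{\alpha(n)}{\beta(n)}-\frac pq\right|\ge q^{-k}\exp(-\epsilon n)\qquad(0<q<Q^n).\tag{2}$$
Their $k$ grows with the number of terms in a truncated expansion of $\alpha/\beta$. They asked for $k=2$, or at least for an exponent independent of $\alpha,\beta$ (Remark (v) of [CZ3]). They also raised the problem of an explicit lower bound for the length of the continued fraction (Final remark (a)).

Later work has widened the class of targets. Powers of algebraic numbers appear in [CZ2], and their linear combinations in [KMN], where the denominators are subexponential. Sums of $S$-units are treated in [NKR], and algebraic functions of power sums in [BL], [Sc] and [FH]. In these last four papers the exponent again depends on the number of terms. The moving-target theorem of Ru and Vojta [RV] does not apply, since it requires the height of the target to be negligible.

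Here we obtain $k=2$ for all $q$, without assumption (1), and we determine exactly which fractions must be excluded. We also bound the set of exceptional $n$ polynomially in $1/\epsilon$, in the spirit of the work of Davenport and Roth [DR] on a fixed target. This allows $\epsilon$ to decrease with $n$.

The exponent comes from multiplying $p$ and $q$ by many monomials, a device used in [CZ1], [BCZ] and [L]. The dimension in which one works then becomes a power of $1/\epsilon$. The count of exceptional intervals in the quantitative Subspace Theorem of Evertse and Ferretti [EF] contains a factor $4^D$ in dimension $D$, which is too large for our purpose. Theorem 2 below gives a polynomial count.

We need some notation. The ring $\mathcal E$ is the polynomial ring over $\mathbf Q$ in the functions $b^n$, $b$ prime. The function $\ell$ extends to a non-archimedean absolute value on its field of fractions, and $|\phi(n)|\asymp\ell(\phi)^n$ for large $n$. For $\phi=\gamma/\delta$ in lowest terms we put $d(\phi)=\ell(\delta)$.

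Given $\theta=\alpha/\beta$, we call a quotient of power sums $\phi$ a *convergent* if
$$\ell(\theta-\phi)<d(\phi)^{-2}.\tag{3}$$
Let $\Phi$ be the set of convergents; it contains $\theta$. Let $\Phi(n)$ be the set of their values at $n$, where defined. A *dyadic interval* is an interval $[x,2x]$.

**Theorem 1.** *Let $\alpha,\beta\in\mathcal E$ be nonzero. The set $\Phi$ has at most $\ell(\beta)$ elements and can be computed. There is a computable $A=A(\alpha,\beta)$ with the following property. For $0<\epsilon\le1/2$, every positive integer $n$ outside a union of at most $\epsilon^{-A}$ dyadic intervals satisfies $\beta(n)\ne0$ and*
$$\left|\frac{\alpha(n)}{\beta(n)}-\frac pq\right|\ge\frac1{q^2}\exp(-\epsilon n)\tag{4}$$
*for all integers $p$ and $q>0$ with $p/q\notin\Phi(n)$.*

In particular, for each $\epsilon$ only finitely many $n$ are exceptional.

**Remarks.** (i) No convergent can be omitted. If $q$ is the denominator of $\phi(n)$, then $q\ll d(\phi)^n$, so (3) makes $q^2|\theta(n)-\phi(n)|$ exponentially small.

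(ii) The exponent $2$ cannot be lowered when $\theta\notin\mathcal E$. Write $\theta(n)=a/b$ in lowest terms and solve $aq-bp=1$ with $b<q\le2b$. Then $|\theta(n)-p/q|\le2q^{-2}$. By Lemma 1 and (13) below, $q$ grows exponentially and $p/q\notin\Phi(n)$ for large $n$.

(iii) The finiteness assertion fails if $\exp(-\epsilon n)$ is replaced by a power of $n$. Take $\phi=(3^n-1)/(2^n-1)$ and $\theta=\phi+4^{-n}$. Then $\phi\notin\Phi$, but
$$q^2|\theta(n)-\phi(n)|\le\gcd(2^n-1,3^n-1)^{-2},$$
where $q$ is the denominator of $\phi(n)$. As noted in [BCZ], this g.c.d. exceeds $\exp(n^{c/\log\log n})$ infinitely often, for some $c>0$.

(iv) Intervals are the natural objects to count. For $\theta=(a/b)^n$, an exception $n$ for $2\epsilon$ produces $\gg\epsilon n$ exceptions for $\epsilon$, on replacing $p/q$ by $pa^j/qb^j$. A computable bound for the number of exceptions would therefore make this case of Ridout's theorem effective.

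**Corollary 1.** *Assume (1). Then $Q_0=\min_{\phi\in\Phi}d(\phi)$ is at least $2$, and (2) holds with $k=2$ and any $Q<Q_0$.*

By Remark (i), no $Q>Q_0$ is admissible. For instance, $(30^n-1)/(20^n-1)$ satisfies (1) and has the convergent $(3/2)^n$.

Call a set $X$ of positive integers *sparse* if $\sum_{n\in X,\,n\le x}1/n=O(\sqrt{\log x})$. A sparse set has logarithmic density zero.

**Corollary 2.** *There is a computable $c=c(\alpha,\beta)>0$ such that, for $n$ outside a sparse set and all $p/q\notin\Phi(n)$,*
$$\left|\frac{\alpha(n)}{\beta(n)}-\frac pq\right|\ge\frac1{q^2}\exp\left(-\frac n{(\log n)^c}\right).$$

**Corollary 3.** *Suppose that $\alpha/\beta$ has no finite continued fraction expansion with partial quotients in $\mathcal E$. Then, for $n$ outside a sparse set, the continued fraction for $\alpha(n)/\beta(n)$ has length at least $(\log n)^c$.*

In the excluded case the length is bounded [CZ3, Corollary 2]. By [CZ3, Corollary 3], our result applies to $(a^n-1)/(b^n-1)$ whenever $a,b$ are multiplicatively independent.

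We now state the main tool. Absolute values on $\mathbf Q$ have their usual normalization, and $\|\cdot\|$ is the maximum norm.

**Theorem 2.** *For each $s\ge1$ there is a computable $C\ge2$ with the following property. Let $S$ be a set of $s$ places of $\mathbf Q$ including $\infty$. Let $E\ge2$ and $\eta>0$, and put $\Omega=\exp(E^C)$. Then the following holds for all real $t\ge1/\eta$ outside a union of at most $E^C$ dyadic intervals.*

*Let $2\le D\le E$. For $v\in S$ let $L_{1v},\dots,L_{Dv}$ be independent linear forms in $D$ variables, with integer coefficients of absolute value at most $\exp(\eta t)$. If $\mathbf z\in\mathbf Z^D$ satisfies*
$$\|\mathbf z\|\le\exp(Et),\qquad\prod_{v\in S}\prod_{i=1}^D|L_{iv}(\mathbf z)|_v\le\exp(-t/E),\tag{5}$$
*then $\mathbf z$ is a zero of a nonzero linear form with integer coefficients of absolute value at most $\exp(\Omega\eta t)$.*

The intervals do not depend on the forms, which may move with $t$ as in [RV]. The proof borrows successive minima and the auxiliary polynomial from Schmidt [Schm]. It borrows the combination of filtrations, probability and the Product Theorem from Faltings and Wüstholz [FW]. The step that we believe to be new is a comparison of two flags. It replaces the passage to exterior powers, which causes the exponential factor in [EF].

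**Proofs.** We first deal with the set $\Phi$.

**Lemma 1.** *Distinct convergents have distinct values of $d$, the largest being $d(\theta)\le\ell(\beta)$. A convergent $\gamma/\delta$ in lowest terms has $\ell(\gamma)\le\ell(\alpha)$. The set $\Phi$ can be computed.*

*Proof.* Nonzero elements of $\mathcal E$ have $\ell\ge1$. Hence distinct quotients satisfy
$$\ell(\phi-\phi')\ge\frac1{d(\phi)d(\phi')}.\tag{6}$$
With (3), this excludes two convergents with the same $d$. Taking $\phi'=\theta$, it gives $d(\phi)<d(\theta)$ for every other convergent. Moreover $\ell(\gamma)\le d(\phi)\max(\ell(\theta),d(\phi)^{-2})\le\ell(\alpha)$.

For each positive integer $e\le\ell(\beta)$, require that $\delta$ have leading term $e^n$, that $\ell(\gamma)\le\ell(\alpha)$, and that $\ell(\alpha\delta-\beta\gamma)<\ell(\beta)/e$. This is a finite linear system in the coefficients of $\gamma,\delta$. By (6), all its solutions give the same quotient. This quotient is a convergent, and every convergent arises for some $e$. ∎

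We next recall Faltings' Product Theorem [F], in a weakened form of Evertse's explicit version [E, Theorems 1 and 2].

Let $F$ be homogeneous of degrees $d_1,\dots,d_m$ in $m\ge2$ blocks of $\nu+1$ variables. Its *index* at a point is the least value of $\sum e_h/d_h$ for which some partial derivative, of order $e_h$ in the $h$-th block, does not vanish there. Let $Z(\tau)\subset(\mathbf P^\nu)^m$ be the locus of index at least $\tau$. We write $\operatorname{ht}$ for the Faltings height of a projective variety over $\overline{\mathbf Q}$, with the Fubini–Study metric.

**Product Theorem.** *Put $M=m\nu$ and $\omega=(M+1)^{c_0M}$, where $c_0\ge1$ is a suitable explicit absolute constant. Suppose that $F\ne0$ has integer coefficients and that $d_h\ge\omega d_{h+1}$ for $h<m$. Let $Z$ be an irreducible component of both $Z(\tau)$ and $Z(\tau+1/(M+1))$, with $\tau>0$. Then $Z=Z_1\times\dots\times Z_m$. Each $Z_h$ has degree at most $\omega$, is defined over a field of degree at most $\omega$, and satisfies*
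$$d_h\operatorname{ht}(Z_h)\le\omega\,(d_1+\dots+d_m+\log\|F\|_2),$$
*where $\|F\|_2$ is the Euclidean norm of the coefficient vector.*

Any point of index at least $1$ lies on such a $Z$, and $F$ vanishes on $Z$. Indeed, choose nested components through the point of the loci $Z(i/(M+1))$, $1\le i\le M+1$. Their dimensions are less than $M$, so two consecutive ones coincide.

We also use two standard facts. There are only finitely many subvarieties of $\mathbf P^\nu$ with bounded degree, height and degree of the field of definition [BGS]. On an irreducible subvariety $Z$, the algebraic points of logarithmic Weil height at most $\operatorname{ht}(Z)+1$ are Zariski dense [Z, Theorem 5.2].

*Proof of Theorem 2.* Increasing $E$ weakens the hypotheses. It therefore suffices to treat $E$ large in terms of $s$, and we then take $C=32$. Implied constants depend only on $s$. We may assume $\Omega\eta<E$, since otherwise $z_2X_1-z_1X_2$ or $X_1$ is a suitable form. Fix $D$, and call $t\ge1/\eta$ *bad* if the conclusion fails for some choice of the forms and of $\mathbf z$.

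*Successive minima.* Let $t$ be bad. The $L_{iv}(\mathbf z)$ are nonzero integers, and the numbers $a_{iv}=\log|L_{iv}(\mathbf z)|_v$ satisfy $|a_{iv}|\le2Et$.

Let $\Lambda$ be the lattice of vectors $\mathbf x$ with $S$-integral coordinates such that $|L_{iv}(\mathbf x)|_v\le e^{a_{iv}}$ for all $i$ and all finite $v\in S$. Let $\lambda_1\le\dots\le\lambda_D$ be its successive minima for the box $|L_{i\infty}(\mathbf x)|\le e^{a_{i\infty}}$. Let $g$ be a matrix whose columns are independent lattice vectors attaining them.

Write $L_v$ for the matrix of the forms at $v$. The covolume of $\Lambda$ divided by the volume of the box is
$$2^{-D}\prod_{v\in S}|\det L_v|_v\cdot\exp\Big(-\sum_{i,v}a_{iv}\Big).$$
Since $\log|\det L_v|_v=O(E^2\eta t)$, Minkowski's second theorem and (5) give
$$\sum_l\log\lambda_l=-\sum_{i,v}a_{iv}+O(E^2\eta t)\ge\frac t{2E}.\tag{7}$$
The lattice contains $b\mathbf Z^D$ for a positive integer $b\le e^{2sEt}$, so $\log\lambda_D=O(Et)$. Hence the numbers
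$$\mu_l=\log\lambda_l-\frac1D\sum_i\log\lambda_i$$
are nondecreasing, sum to zero, and are $O(E^2t)$.

The vector $\mathbf z$ shows that $\lambda_1\le1$, while (7) gives $\log\lambda_D\ge t/(2E^2)$. So there is $k<D$ with
$$\lambda_{k+1}>1,\qquad\mu_{k+1}-\mu_k\ge\frac t{2E^3}.\tag{8}$$
The span $T$ of the first $k$ columns of $g$ contains $\mathbf z$. It is annihilated by a nonzero form whose nonzero coefficients are, up to sign, Plücker coordinates of $T$. Since $t$ is bad, the Plücker point has logarithmic Weil height
$$h(T)>\Omega\eta t.\tag{9}$$

Put $m=\lceil E^{13}\rceil$ and take $\omega$ as in the Product Theorem, with $\nu=D^2-1$. Then $E^{20}\le\omega\le\exp(E^{16})$. We claim that there are no bad $t_1,\dots,t_m$ with $t_{h+1}\ge2\omega t_h$. The claim places the bad values in $m$ intervals $[x,4\omega x]$, and the theorem follows on letting $D$ vary.

Suppose such values exist, and attach an index $h$ to the objects belonging to $t_h$. Let $\Delta$ be large in terms of all these data, and put
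$$d_h=\lfloor\Delta/t_h\rfloor,\qquad\sigma=E^{-5}m\Delta,\qquad\Theta=E^2\eta m\Delta.$$
Then $\Delta/2\le d_ht_h\le\Delta$, $d_h\ge\omega d_{h+1}$ and $D^{\sum d_h}\le e^\Theta$. Also $\Theta/\sigma=E^7\eta$ is arbitrarily small for large $E$.

*Auxiliary polynomials.* Let $J$ be the set of $\mathbf j=(\mathbf j_1,\dots,\mathbf j_m)$, where $\mathbf j_h$ is a vector of $D$ nonnegative integers with sum $d_h$. Put $\mathcal N=\#J\le e^\Theta$ and give $J$ the uniform probability measure. The blocks are independent, and each coordinate of $\mathbf j_h$ has mean $d_h/D$.

For $v\in S$ put $A_v(\mathbf j)=\sum_{h,i}j_{hi}a_{hiv}$, with mean $\bar A_v$. Each block contributes at most $2E\Delta$ in absolute value. By Chebyshev's inequality, $A_v>\bar A_v+\sigma$ has probability at most $4E^{12}/m\le1/(4s)$.

Consider polynomials $P(\mathbf X_1,\dots,\mathbf X_m)$ with integer coefficients, homogeneous of degrees $d_1,\dots,d_m$. For each $v\in S$ write
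$$P=\sum_{\mathbf j\in J}c_v(\mathbf j)\prod_{h,i}L_{hiv}(\mathbf X_h)^{j_{hi}},$$
and impose the conditions
$$c_v(\mathbf j)=0\quad\text{whenever }A_v(\mathbf j)>\bar A_v+\sigma.\tag{10}$$
These are at most $\mathcal N/4$ linear equations in the $\mathcal N$ coefficients of $P$. After clearing powers of the determinants of the forms, their coefficients are integers bounded by an integer $B=e^{O(\Theta)}$.

Put $H=2\mathcal NB$. On the grid $\{0,\dots,H\}^{\mathcal N}$ the left sides take at most $(H^2+1)^{\mathcal N/4}$ values. So some fibre contains at least $(H+1)^{\mathcal N/2}$ points. An affine space of dimension $e$ contains at most $(H+1)^e$ grid points. Taking differences, we obtain a set $\mathcal P$ of at least $\mathcal N/2$ linearly independent solutions of (10), with coefficients at most $H$ in absolute value. For these, $|c_v(\mathbf j)|_v\le e^{O(\Theta)}$.

*Vanishing.* For $P\in\mathcal P$ and variable $D\times D$ matrices $x=(x_1,\dots,x_m)$, write
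$$P(x_1\mathbf Y_1,\dots,x_m\mathbf Y_m)=\sum_{\mathbf j\in J}P_{\mathbf j}(x)\mathbf Y^{\mathbf j}.$$
Each $P_{\mathbf j}$ is homogeneous of degree $d_h$ in $x_h$, with integer coefficients bounded by $e^{O(\Theta)}$. Define the weight $w(\mathbf j)=\sum_{h,l}j_{hl}\mu_{hl}$, and put $\mathbf g=(g_1,\dots,g_m)$.

By (10) and the definition of $g_h$, for finite $v\in S$ we have
$$\log|P_{\mathbf j}(\mathbf g)|_v\le\bar A_v+\sigma+O(\Theta).$$
At $\infty$ the same bound holds with the additional term $\sum_{h,l}j_{hl}\log\lambda_{hl}$. Summing and using (7),
$$\sum_{v\in S}\log|P_{\mathbf j}(\mathbf g)|_v\le w(\mathbf j)+s\sigma+O(\Theta).$$
Since $P_{\mathbf j}(\mathbf g)$ is an $S$-integer, the product formula gives
$$P_{\mathbf j}(\mathbf g)=0\quad\text{if }w(\mathbf j)<-(s+1)\sigma.\tag{11}$$

Let $\mathcal F$ be the family of all $P_{\mathbf j}$ with $P\in\mathcal P$ and $w(\mathbf j)<-(s+2)\sigma$. Its members have index at least $1$ at $\mathbf g$. To see this, substitute $x_h=g_h(I+\xi_h)$, which gives
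$$\sum_{\mathbf j}P_{\mathbf j}(x)\mathbf Y^{\mathbf j}=\sum_{\mathbf j'}P_{\mathbf j'}(\mathbf g)(\mathbf Y+\xi\mathbf Y)^{\mathbf j'}.$$
A term of degree $e_h$ in each $\xi_h$ arises by changing at most $e_h$ factors in the $h$-th block of $\mathbf Y^{\mathbf j'}$. If $\sum e_h/d_h\le1$, this changes the weight by $O(E^2\Delta)$, which is less than $\sigma$. By (11), no such term occurs in a member of $\mathcal F$.

*A product variety.* Let $\mathcal Z$ consist of $(\mathbf P^\nu)^m$ and of all products of irreducible varieties $Z_h\subset\mathbf P^\nu$ such that $Z_h$ and its field of definition have degree at most $\omega$, and
$$\operatorname{ht}(Z_h)\le\omega^2\eta t_h.$$
The whole space also satisfies these bounds. The set $\mathcal Z$ is finite and independent of $\Delta$.

We choose a linear combination $F$ of the members of $\mathcal F$, with integer coefficients between $0$ and $\#\mathcal Z$, that vanishes identically on a $Z\in\mathcal Z$ only if all the members do. This is possible because a product of at most $\#\mathcal Z$ nonzero linear forms cannot vanish on the whole grid of coefficients.

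If $F=0$, take $Z$ to be the whole space. Otherwise $\log\|F\|_2=O(\Theta)$ for large $\Delta$, and $F$ has index at least $1$ at $\mathbf g$. The Product Theorem gives a product $Z$ through $\mathbf g$, on which $F$ vanishes, with
$$\operatorname{ht}(Z_h)=O(\omega\Theta/d_h)=O(\omega E^2m\eta t_h).$$
Thus $Z\in\mathcal Z$. In both cases every member of $\mathcal F$ vanishes on $Z$.

The invertible matrices form a nonempty open subset of $Z_h$. So $Z_h$ contains an invertible algebraic point $g'_h$ of height at most $\omega^2\eta t_h+1$. The span of its first $k_h$ columns has height at most $\omega^3\eta t_h\le\Omega\eta t_h$. By (9), this span differs from $T_h\otimes\overline{\mathbf Q}$.

*Two flags.* For each choice of $x_h\in\{g_h,g'_h\}$, the point $x$ lies on $Z$. Hence, for $P\in\mathcal P$, the polynomial $P(x\mathbf Y)$ contains only monomials of weight at least $-(s+2)\sigma$. This property survives right multiplication of $x_h$ by an invertible upper triangular matrix, because the $\mu_{hl}$ are nondecreasing in $l$. Such a multiplication also preserves the span of the first $k_h$ columns.

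By the Bruhat decomposition, we may therefore assume that $g'_h$ is obtained from $g_h$ by permuting its columns. The permutation does not preserve $\{1,\dots,k_h\}$. Let $\boldsymbol\mu'_h$ be the corresponding permutation of $\boldsymbol\mu_h$. Considering all $2^m$ choices of $x$, we find that every monomial of $P(\mathbf g\mathbf Y)$ satisfies
$$W(\mathbf j):=\sum_h\min\big(\langle\mathbf j_h,\boldsymbol\mu_h\rangle,\langle\mathbf j_h,\boldsymbol\mu'_h\rangle\big)\ge-(s+2)\sigma.\tag{12}$$

We show that fewer than half of the monomials do so. Fix $h$ and put $\mathbf y=\boldsymbol\mu_h-\boldsymbol\mu'_h$. Both scalar products in (12) have mean zero, so their minimum has the same mean as $-\frac12|\langle\mathbf j_h,\mathbf y\rangle|$.

The coordinates of $\mathbf y$ sum to zero, and by (8) one of them is at least $t_h/(2E^3)$. Choose $l,l'$ with $y_l-y_{l'}\ge t_h/(2E^3)$. Exchanging $j_{hl}$ and $j_{hl'}$ preserves the measure and changes $\langle\mathbf j_h,\mathbf y\rangle$ by $\pm(j_{hl}-j_{hl'})(y_l-y_{l'})$.

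Given $j_{hl}+j_{hl'}=e$, the coordinate $j_{hl}$ is uniform on $\{0,\dots,e\}$, so $|j_{hl}-j_{hl'}|$ has conditional mean at least $e/2$. Its mean is thus at least $d_h/D$. By the triangle inequality, $|\langle\mathbf j_h,\mathbf y\rangle|$ has mean at least $t_hd_h/(4E^3D)\ge\Delta/(8E^4)$.

It follows that $W$ has mean at most $-m\Delta/(16E^4)$, whereas $(s+2)\sigma\le m\Delta/(32E^4)$. The summands of $W$ are independent and $O(E^2\Delta)$. By Chebyshev's inequality, (12) has probability $O(E^{12}/m)<1/2$. This contradicts the existence of at least $\mathcal N/2$ independent polynomials in $\mathcal P$. ∎

We return to power sums. From now on, implied constants are computable and depend only on $\alpha,\beta$. Let $b_1<\dots<b_r$ be the primes up to $\max(3,\ell(\alpha),\ell(\beta))$, and put
$$S=\{\infty,b_1,\dots,b_r\},\qquad\mathbf u=(b_1^n,\dots,b_r^n).$$
A polynomial $G\in\mathbf Z[\mathbf U]=\mathbf Z[U_1,\dots,U_r]$ is identified with the power sum $G(\mathbf u)$. After scaling, this ring contains $\alpha$, $\beta$ and, by Lemma 1, the numerators and denominators of all convergents. Every monomial satisfies $\prod_{v\in S}|\mathbf u^{\mathbf a}|_v=1$.

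Fix $0<\epsilon\le1/2$ and put
$$N=\lceil c_1/\epsilon\rceil,\qquad M=\lceil c_2N^2/\epsilon\rceil,\qquad E=c_3M^r,\qquad\Omega=\exp(E^C).$$
Here $c_1,c_2,c_3$ are large constants, chosen in this order, and $C$ is given by Theorem 2.

Call $n$ *good* if $n\ge\Omega^{10}$ and $t=n$ avoids the intervals of Theorem 2 for both $\eta=\Omega^{-5}$ and $\eta=\Omega^{-3}$. The other positive integers lie in $O(E^C)$ dyadic intervals. This number is at most $\epsilon^{-A}$ for a computable $A$.

For good $n$, a polynomial or linear form is *$\eta$-small* if its coefficients are integers of absolute value at most $\exp(\eta n)$.

**Lemma 2.** *Let $n$ be good, and let $G\ne0$ be $\Omega^{-1}$-small of degree at most $E$. Then $|G(\mathbf u)|\ge\ell(G)^n/2$.*

*Proof.* The roots are distinct integers not exceeding $b_r^E$. The terms other than the leading one therefore contribute at most
$$b_r^E\exp(n/\Omega-nb_r^{-E})\,\ell(G)^n.$$
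This is less than $\ell(G)^n/2$, since $\Omega\ge\exp(E^2)\ge2b_r^E$ and $n\ge\Omega^{10}$. ∎

The next proof is essentially Levin's argument [L], which was extended to moving coefficients in [GW]. Theorem 2 supplies the uniformity that we need.

**Lemma 3.** *Let $n$ be good. Let $\gamma$ and $\delta\ne0$ be coprime in $\mathbf Z[\mathbf U]$, of degree at most $rN$ and $2\Omega^{-4}$-small. Then $g=\gcd(\gamma(\mathbf u),\delta(\mathbf u))$ is at most $\exp(\epsilon n/4)$.*

*Proof.* If $\gamma=0$, then $\delta=\pm1$ and there is nothing to prove. Otherwise let $e,f$ be the degrees of $\gamma,\delta$. Write $R_j$ for the space of rational polynomials of degree at most $j$, and put
$$V=\gamma R_{M-e}+\delta R_{M-f},\qquad D=\dim V.$$
By coprimality the two summands intersect in $\gamma\delta R_{M-e-f}$. The codimension of $V$ in $R_M$ is therefore
$$\binom{M+r}r-\binom{M-e+r}r-\binom{M-f+r}r+\binom{M-e-f+r}r=O(N^2M^{r-2}).$$
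In particular $M^r\ll D\le E$.

Choose a basis $G_1,\dots,G_D$ of $V$ among the monomial multiples of $\gamma$ and $\delta$. Then $\mathbf z=(G_i(\mathbf u)/g)_i$ is an integer vector, with $\|\mathbf z\|\le\exp(En)$. Also $\log g=O(Nn)$, by Lemma 2 and $g\le|\delta(\mathbf u)|$.

For $v\in S$, order the monomials by $|\mathbf u^{\mathbf a}|_v$, breaking ties lexicographically. By echelon reduction and Cramer's rule, $V$ has a basis $G_{1v},\dots,G_{Dv}$ with distinct leading monomials, of the form
$$G_{iv}=L_{iv}(G_1,\dots,G_D),$$
where the $L_{iv}$ are $O(D\Omega^{-4})$-small.

At $v=b_j$ we refine this choice. One of $\gamma,\delta$, say $G$, is not divisible by $U_j$, so its leading monomial has $v$-adic value $1$. We include in the basis a nonzero integer multiple of each $\mathbf U^{\mathbf a}G$ of degree at most $M$, in place of the element with the same leading monomial. Cramer's rule gives the same bound for the corresponding forms. These multiples account for all but $O(NM^{r-1})$ basis elements.

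Each $|G_{iv}(\mathbf u)|_v$ is at most the $v$-adic value of its leading monomial, apart from a factor $\exp(O(D\Omega^{-4}n))$ at $\infty$. For the multiples of $G$ just chosen, this bound improves by the factor $|g|_v$.

The product of $|\mathbf u^{\mathbf a}|_v$ over all monomials of $R_M$ and all $v\in S$ is $1$. At each place only $O(N^2M^{r-2})$ monomials are not leading monomials of the basis, and each has $\log|\mathbf u^{\mathbf a}|_v=O(Mn)$. Since $L_{iv}(\mathbf z)=G_{iv}(\mathbf u)/g$, we obtain
$$\prod_{v\in S}\prod_i|L_{iv}(\mathbf z)|_v\le g^{-D}\,g^{O(NM^{r-1})}\exp\big(O(N^2M^{r-1}n)\big)\le g^{-D}\exp\big(O(N^2M^{r-1}n)\big).$$

If $g>\exp(\epsilon n/4)$ and $c_2$ is large, this is at most $e^{-n}$. Theorem 2, with $\eta=\Omega^{-3}$, then gives a nonzero $\Omega^{-2}$-small linear form vanishing at $\mathbf z$. Evaluated on $G_1,\dots,G_D$, it becomes a nonzero $\Omega^{-1}$-small polynomial vanishing at $\mathbf u$. This contradicts Lemma 2. ∎

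We record a consequence. Let $\gamma,\delta$ be as in Lemma 3, put $\phi=\gamma/\delta$, and let $q=|\delta(\mathbf u)|/g$ be the denominator of $\phi(n)$. Then
$$q^2|\theta(n)-\phi(n)|=\frac{|\delta(\mathbf u)|\,|(\alpha\delta-\beta\gamma)(\mathbf u)|}{g^2|\beta(\mathbf u)|}.$$
Lemmas 2 and 3 therefore give
$$q\gg d(\phi)^ne^{-\epsilon n/4},\qquad q^2|\theta(n)-\phi(n)|\gg\big(d(\phi)^2\ell(\theta-\phi)\big)^ne^{-\epsilon n/2}.\tag{13}$$
For large $c_1,c_3$, this applies in particular to every convergent.

*Proof of Theorem 1.* The assertions about $\Phi$ follow from Lemma 1. Let $n$ be good, so that $\beta(n)\ne0$ by Lemma 2. Suppose that $p/q\notin\Phi(n)$ violates (4). We may take it in lowest terms. As $p/q\ne\theta(n)$, we have
$$\frac1{q|\beta(n)|}\le\left|\theta(n)-\frac pq\right|<q^{-2}.$$
Thus $q<|\beta(n)|$ and $\log\max(|p|,q)=O(n)$.

Let $\mathcal B=\{0,\dots,N-1\}^r$, and consider the integer vector
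$$\mathbf z=(\mathbf u^{\mathbf a}p,\ \mathbf u^{\mathbf a}q)_{\mathbf a\in\mathcal B}.$$
Its dimension is $2N^r\le E$, and $\|\mathbf z\|\le\exp(En)$. At the finite places of $S$ we use the coordinate forms.

Let $\mathbf U^{\mathbf b}$ be the monomial of $\beta$ with the largest root. Call $\mathbf a\in\mathcal B$ *interior* if all exponents occurring in $\mathbf U^{\mathbf a-\mathbf b}\alpha$ and $\mathbf U^{\mathbf a-\mathbf b}\beta$ lie in $\mathcal B$. Only $O(N^{r-1})$ exponents are not interior.

At $\infty$ we again use the coordinate forms, except that for interior $\mathbf a$ we replace the coordinate $\mathbf u^{\mathbf a}p$ by the form with value
$$\mathbf u^{\mathbf a-\mathbf b}\big(\beta(n)p-\alpha(n)q\big).$$
The coefficients of this form are, up to sign, those of $\alpha$ and $\beta$. Its absolute value is $\ll\mathbf u^{\mathbf a}|p-\theta(n)q|$. The resulting forms are independent: they are triangular if we list the $q$-coordinates first, and then the $p$-coordinates by increasing $\mathbf u^{\mathbf a}$.

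In the double product, the monomials cancel over $S$, and $|p|_v,|q|_v\le1$ at finite places. Each interior $\mathbf a$ therefore contributes
$$\ll q\,|p-\theta(n)q|<e^{-\epsilon n},$$
and each other $\mathbf a$ contributes at most $|p|q\le e^{O(n)}$. For large $c_1$, the double product is at most
$$\exp\big(-\tfrac12\epsilon N^rn+O(N^{r-1}n)\big)\le e^{-n}.$$

Theorem 2, with $\eta=\Omega^{-5}$, yields a relation
$$\delta_1(\mathbf u)p=\gamma_1(\mathbf u)q,$$
where $\gamma_1,\delta_1$ are $\Omega^{-4}$-small, not both zero, and of degree less than $N$ in each variable. Lemma 2 shows first that $\delta_1\ne0$, and then that $\delta_1(\mathbf u)\ne0$.

Divide $\gamma_1,\delta_1$ by their greatest common divisor in $\mathbf Z[\mathbf U]$. By Gelfond's inequality [BG, §1.6], passing to a factor increases the largest coefficient by a factor at most $e^{O(N)}$. We thus obtain $p/q=\phi(n)$ with $\phi=\gamma/\delta$, where $\gamma,\delta$ satisfy the hypotheses of Lemma 3.

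Since $p/q\notin\Phi(n)$, the quotient $\phi$ is not a convergent, so $d(\phi)^2\ell(\theta-\phi)\ge1$. Now (13) gives $q^2|\theta(n)-p/q|\gg e^{-\epsilon n/2}$. As $\epsilon n\ge c_3$, this contradicts the failure of (4). ∎

*Proof of Corollary 1.* The quotients with $d=1$ are the elements of $\mathcal E$, and (1) says that none of them is a convergent. Hence $Q_0\ge2$. Given $Q<Q_0$, we may decrease $\epsilon$ so that $Q<Q_0e^{-\epsilon}$. By (13), for large $n$ every element of $\Phi(n)$ has denominator greater than $Q^n$. Theorem 1 now applies to all $p/q$ with $0<q<Q^n$. ∎

*Proof of Corollary 2.* Put $c=1/(3A)$. For large $x$, take $\epsilon=(\log x)^{-1/(2A)}$. Then $\epsilon\le(\log n)^{-c}$ for $2\le n\le x$, so every good $n\le x$ satisfies the required inequality. The other $n$ lie in at most $\sqrt{\log x}$ dyadic intervals, and each interval contributes at most $2$ to $\sum1/n$. ∎

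*Proof of Corollary 3.* List the convergents in lowest terms as $\phi_i=\gamma_i/\delta_i$, $1\le i\le k$, with $d_i=d(\phi_i)$ increasing. Thus $\phi_k=\theta$. Put $(\gamma_0,\delta_0)=(1,0)$ and
$$W_i=\gamma_i\delta_{i+1}-\gamma_{i+1}\delta_i\qquad(0\le i<k).$$
For $1\le i<k$, (3) and (6) give $\ell(\theta-\phi_{i+1})<\ell(\phi_i-\phi_{i+1})$. Hence $\ell(\theta-\phi_i)=\ell(W_i)/(d_id_{i+1})$, and
$$\kappa_i:=\frac1{d_i^2\,\ell(\theta-\phi_i)}=\frac{d_{i+1}}{d_i\,\ell(W_i)}>1.$$
Consequently
$$\frac{d(\theta)}{\kappa_1\cdots\kappa_{k-1}}=\ell(W_0)\cdots\ell(W_{k-1}).\tag{14}$$

The right side is a positive integer. If it were $1$, all the $W_i$ would be constants, and we could rescale the pairs $(\gamma_i,\delta_i)$ so that $W_i=(-1)^i$. Coprimality would then give
$$(\gamma_{i+1},\delta_{i+1})=\zeta_i(\gamma_i,\delta_i)+(\gamma_{i-1},\delta_{i-1}),\qquad\zeta_i\in\mathcal E.$$
This means that $\theta=[\gamma_1,\zeta_1,\dots,\zeta_{k-1}]$, contrary to the assumption. So (14) is at least $2$.

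Let $n$ be good, and write $\theta(n)=[a_0,a_1,\dots,a_L]$, with ordinary convergents $p_j/q_j$. For $j<L$ we have
$$a_{j+1}\le\frac1{q_j^2\,|\theta(n)-p_j/q_j|}.$$
If $p_j/q_j\notin\Phi(n)$, this is at most $e^{\epsilon n}$, by Theorem 1. If $p_j/q_j=\phi_i(n)$ with $i<k$, it is at most $\kappa_i^ne^{\epsilon n}$, by (13). Each $i$ occurs at most once. Using (13) also for $\theta$, we get
$$d(\theta)^ne^{-\epsilon n}\le q_L\le\prod_{j=1}^L(2a_j)\le(\kappa_1\cdots\kappa_{k-1})^ne^{2L\epsilon n}.$$
By (14), $2L+1\ge(\log2)/\epsilon$. Choosing $\epsilon$ as in the proof of Corollary 2, we find $L\ge(\log x)^c$ for all good $n\le x$, once $x$ is large. ∎

**Final remarks.** (a) The number of intervals in Theorem 1 is effective, but their position is not. We therefore do not obtain Corollaries 2 and 3 for all large $n$, and the problem in [CZ3] of an explicit bound for the length at every $n$ remains open. One would expect the length in Corollary 3 to be of order $n$.

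(b) The dimension used in the proof grows with the number $r$ of primes, and so does $A$. We do not know whether a bound $O_{\alpha,\beta}(\epsilon^{-A_0})$ holds with an absolute exponent $A_0$.

(c) We have not treated power sums with algebraic roots, or the algebraic functions considered in [Sc] and [FH]. A version of Theorem 2 over number fields would be the natural starting point.

**References.**

[BCZ] Y. Bugeaud, P. Corvaja, U. Zannier, An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$, *Math. Z.* **243** (2003), 79–84.

[BG] E. Bombieri, W. Gubler, *Heights in Diophantine Geometry*, Cambridge Univ. Press, 2006.

[BGS] J.-B. Bost, H. Gillet, C. Soulé, Heights of projective varieties and positive Green forms, *J. Amer. Math. Soc.* **7** (1994), 903–1027.

[BL] Y. Bugeaud, F. Luca, On the period of the continued fraction expansion of $\sqrt{2^{2n+1}+1}$, *Indag. Math.* **16** (2005), 21–35.

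[CZ1] P. Corvaja, U. Zannier, Finiteness of integral values for the ratio of two linear recurrences, *Invent. Math.* **149** (2002), 431–451.

[CZ2] P. Corvaja, U. Zannier, On the rational approximations to the powers of an algebraic number: solution of two problems of Mahler and Mendès France, *Acta Math.* **193** (2004), 175–191.

[CZ3] P. Corvaja, U. Zannier, On the length of the continued fraction for values of quotients of power sums, *J. Théor. Nombres Bordeaux* **17** (2005), 737–748. (Numbering as in arXiv:math/0401362.)

[DR] H. Davenport, K. F. Roth, Rational approximations to algebraic numbers, *Mathematika* **2** (1955), 160–167.

[E] J.-H. Evertse, An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma, *Acta Arith.* **73** (1995), 215–248.

[EF] J.-H. Evertse, R. G. Ferretti, A further improvement of the Quantitative Subspace Theorem, *Ann. of Math.* **177** (2013), 513–590.

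[F] G. Faltings, Diophantine approximation on abelian varieties, *Ann. of Math.* **133** (1991), 549–576.

[FH] C. Fuchs, S. Heintze, Approximation of values of algebraic elements over the ring of power sums, arXiv:2110.09925.

[FW] G. Faltings, G. Wüstholz, Diophantine approximations on projective spaces, *Invent. Math.* **116** (1994), 109–138.

[GW] N. Grieve, J. T.-Y. Wang, Greatest common divisors with moving targets and consequences for linear recurrence sequences, arXiv:1902.09109.

[KMN] A. Kulkarni, N. M. Mavraki, K. D. Nguyen, Algebraic approximations to linear combinations of powers: an extension of results by Mahler and Corvaja–Zannier, arXiv:1511.08525.

[L] A. Levin, Greatest common divisors and Vojta's conjecture for blowups of algebraic tori, *Invent. Math.* **215** (2019), 493–533.

[NKR] P. S. Nair, V. Kumar, S. S. Rout, Algebraic approximations to linear combinations of $S$-units, arXiv:2506.02898.

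[R] D. Ridout, The $p$-adic generalization of the Thue–Siegel–Roth theorem, *Mathematika* **5** (1958), 40–48.

[RV] M. Ru, P. Vojta, Schmidt's subspace theorem with moving targets, *Invent. Math.* **127** (1997), 51–65.

[Sc] A. Scremin, On the period of the continued fraction for values of the square root of power sums, *Acta Arith.* **123** (2006), 297–312.

[Schm] W. M. Schmidt, *Diophantine Approximation*, Lecture Notes in Math. **785**, Springer, 1980.

[Z] S. Zhang, Positive line bundles on arithmetic varieties, *J. Amer. Math. Soc.* **8** (1995), 187–221.
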